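\documentclass[prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{A Molecular Mott Transistor with Arbitrarily Steep Switching and No Hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a Mott transistor in which the gate acts on the channel through a branched array of $N$ Coulomb--coupled molecules, and analyze it rigorously in the sequential tunneling model. At fixed temperature and ON/OFF ratio the switching voltage falls as $N^{-\nu}$, with $\nu$ as close to $1/2$ as desired. The ON conductance stays finite and the relaxation time stays bounded. We prove that no switch governed by thermal charge statistics can have $\nu>1/2$ under these conditions. Complementary pairs restore logic levels below the 36~mV limit of conventional CMOS.
\end{abstract}

\maketitle

Further progress in integrated circuits is held back by the supply voltage. A conventional field effect transistor needs at least $(k_BT/q)\ln10\approx60$~mV on its gate for each decade of current at room temperature, $q$ being the elementary charge. An inverter made of such transistors loses its gain below $2(k_BT/q)\ln2\approx36$~mV~\cite{meindl}. It has long been asked whether the repulsion between electrons can be used to overcome these limits.

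Zhou, Newns, Misewich and Pattnaik proposed the Mott transition FET (MTFET), in which the gate dopes a layer of Coulomb--blocked molecules~\cite{zhou}. Their estimates of the ON voltage were 0.64~V and above. Oxide versions have since been built~\cite{oxide}, and qualitative arguments suggest that a Mott channel could switch faster than 60~mV/decade~\cite{review,ghosh}. Slopes of 8~mV/decade have been measured with VO$_2$ in series with an ordinary transistor~\cite{phasefet}, but the step comes from a hysteretic threshold switch. Removing the hysteresis of abrupt switches has been studied through Landau energy landscapes~\cite{landau}. To our knowledge, no microscopic Mott transistor has been shown to combine arbitrarily steep switching with a bounded response time, and the least voltage compatible with such a response has not been determined.

In this paper we construct such a device and show that its voltage has the best possible scaling exponent. We keep the molecules and the Coulomb blockade of the MTFET, and change the geometry from a layer to a tree. The Ising model on a tree has two thresholds. Beyond the first, the center responds without bound to a field on the boundary~\cite{cayley}. The dynamics slows down only at the second~\cite{bkmp,msw}. The transistor operates between the two. Gating by several charges at once is borrowed from ion channels and allosteric proteins~\cite{bio}, and control of one site by the charge on another from Coulomb--coupled dots~\cite{dots}.

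The channel is a single molecule, the bridge, labeled 0 and connected to source and drain. It has $m\ge4$ neighbors, which form shell 1. Each of these has $m$ further neighbors in shell 2, and so on out to shell $d$. The number of molecules is $N=1+m+\dots+m^d\le2m^d$. The Hubbard $U$ forbids double occupation, so each molecule holds $n_i=0$ or 1 electrons; spin is ignored. Neighbors repel with energy $W>0$, and only the outer shell lies under the gate. Measured from the source Fermi level, the energy is
\begin{equation}\label{eq:E}
E=W\sum_{\langle ij\rangle}n_in_j-\frac W2\sum_{i\ne0}c_in_i-q(V_G-V_T)\sum_{i\in{\rm shell}\,d}n_i ,
\end{equation}
where $c_i$ counts the neighbors of $i$ and $V_T$ is the threshold voltage. The bridge level lies at $WX$, where $X$ is the number of electrons in shell 1. With one electron on each molecule of that shell the bridge is blocked. With the shell empty it is at resonance.

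Charge moves by sequential tunneling~\cite{master}. Let $\beta=1/k_BT$ and $f(x)=1/(1+e^{\beta x})$, and let $\Delta_i$ be the energy needed to add an electron to molecule $i$. The shell molecules exchange electrons with the source, filling at rate $\gamma f(\Delta_i)$ and emptying at rate $\gamma[1-f(\Delta_i)]$. The bridge has tunneling rates $\Gamma_S$ and $\Gamma_D$ to the two leads, with $\Gamma=\Gamma_S+\Gamma_D\ge\gamma$. Equivalently, molecule $i$ is refreshed at a rate $\gamma_i$, equal to $\gamma$ or $\Gamma$, and is then occupied with probability $p_i$. At drain bias $V$,
\begin{equation}\label{eq:p}
p_{i\ne0}=f(\Delta_i),\qquad p_0=\frac{\Gamma_Sf(WX)+\Gamma_Df(WX+qV)}{\Gamma}.
\end{equation}
These rates include the reaction of the bridge on the shells. Equating the mean currents through the two contacts eliminates $\langle n_0\rangle$ and gives the exact steady--state relation
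\begin{equation}\label{eq:I}
I=q\Gamma_*\langle f(WX)-f(WX+qV)\rangle,\qquad\Gamma_*=\Gamma_S\Gamma_D/\Gamma .
\end{equation}
An unblocked bridge would carry $I_0=\frac12q\Gamma_*\tanh(\beta qV/2)$.

Our main result is the following. Define $\theta=\tanh(\beta W/4)$ and $a=m\theta$, and let the coupling lie in the window
\begin{equation}\label{eq:window}
1/m<\theta<1/\sqrt m .
\end{equation}
Choose $u$ with $0<u<\sqrt{a^2-1}$, and put $\xi=me^{\beta W/2-2u}$ and $C=[u^{-2}-(a^2-1)^{-1}]^{-1/2}$. {\it The device is ON on one side of the interval $V_T\pm\Delta V/2$ and OFF on the other, where
\begin{equation}\label{eq:main}
\Delta V\le\frac{4k_BT}{q}\,aC\left(\frac2N\right)^{\nu},\qquad\nu=\frac{\ln a}{\ln m}.
\end{equation}
At every drain bias $V>0$ the currents satisfy
\begin{equation}\label{eq:onoff}
I_{\rm ON}\ge e^{-\xi}I_0,\qquad I_{\rm ON}/I_{\rm OFF}\ge R\equiv\tfrac14e^{\beta mW-2\xi}.
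\end{equation}
The relaxation time $\tau$, the inverse of the slowest decay rate of the master equation, is bounded independently of $N$ and $V_G$. This holds at every bias if $2\theta\sqrt m<1$, and throughout the window (\ref{eq:window}) for biases below a value independent of $N$.}

For example, take $m=10$, $u=1.68$ and $0.3\le\theta<10^{-1/2}$, which corresponds to $W$ between 32 and 34~meV at 300~K. Then $I_{\rm ON}>I_0/2$ and $R>10^4$, while $\nu$ takes every value from 0.478 up to $1/2$. More generally, fix $0<\nu<1/2$ and set $\theta=m^{\nu-1}$ and $u=a/2$. As $m$ grows, $\xi\to0$, $R\to\infty$ and $2\theta\sqrt m\to0$. Any exponent below $1/2$ is therefore compatible with any ON/OFF ratio and with bounded relaxation time at all biases.

Let us first find the response to the gate at $V=0$. In terms of $s_i=2n_i-1$, each bond has Boltzmann weight $e^{-Ks_is_j}$, with $K=\beta W/4$. Each outer molecule has weight $e^{bs_i}$, with $b=\beta q(V_G-V_T)/2$. The second term of Eq.~(\ref{eq:E}) cancels all other fields on the shells. Summing over a molecule in a field $H$ leaves the factor $\cosh(H-Ks)\propto1-\theta s\tanh H$ on its inner neighbor. A field $H$ on one shell therefore produces the field $-\Phi(H)$ on the next shell inward, where
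\begin{equation}\label{eq:Phi}
\Phi(H)=m\,{\rm artanh}(\theta\tanh H).
\end{equation}
This function is odd and increasing. The field $H_1$ that reaches shell 1 is obtained from $b$ by $d-1$ such steps.

For $H>0$ we have $\Phi(H)\ge a\tanh H\ge aH/\sqrt{1+H^2}$, so that $\Phi^{-2}\le a^{-2}(H^{-2}+1)$. Iteration gives
\begin{equation}
H_1^{-2}\le a^{-2(d-1)}b^{-2}+(a^2-1)^{-1}.
\end{equation}
Hence $|H_1|\ge u$ once $|b|\ge Ca^{1-d}$. We call the device OFF when $H_1\ge u$ and ON when $H_1\le-u$. The gate swing between these states is
\begin{equation}\label{eq:dV}
\Delta V=\frac{4k_BT}{q}\,\Phi^{-(d-1)}(u)\le\frac{4k_BT}{q}\,Ca^{1-d},
\end{equation}
where $\Phi^{-k}$ here denotes the inverse function applied $k$ times. Since $a^d=m^{\nu d}\ge(N/2)^\nu$, Eq.~(\ref{eq:main}) follows. We also note that, given an empty bridge, the molecules of shell 1 are independent, with odds of occupation $\lambda=e^{2H_1+2K}$.

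At finite bias the distribution is no longer thermal, but it can be bounded. Run two copies of the device with the same refresh times. At each refresh draw one uniform random number, and occupy the molecule in each copy if that number is below its $p_i$. Every $p_i$ decreases when a neighbor is filled, and neighbors lie in shells of opposite parity. Suppose the first copy has the smaller function $p_0(X)$, and start both in the same state. Each refresh then preserves the following order: the first copy has the smaller occupations on the bridge and the even shells, and the larger ones on the odd shells. Thus {\it lowering $p_0$ raises $X$ in distribution}.

In the OFF state we compare with equilibrium, since a bias $V>0$ lowers $p_0$. Use the identity
$$f(x)-f(x+qV)=(1-e^{-\beta qV})f(x)[1-f(x+qV)]$$
in Eq.~(\ref{eq:I}). It gives $I\le q\Gamma_*(1-e^{-\beta qV})\langle f(WX)\rangle$. By the comparison, the last average is at most its equilibrium value, which equals $\langle n_0\rangle_{\rm eq}$. With $w=e^{-\beta W}$,
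\begin{equation}\label{eq:n0}
\langle n_0\rangle_{\rm eq}\le\frac{\langle n_0\rangle_{\rm eq}}{\langle1-n_0\rangle_{\rm eq}}
=\left(\frac{1+\lambda w}{1+\lambda}\right)^m\le w^me^{m/(\lambda w)}.
\end{equation}
For $H_1\ge u$ we have $m/(\lambda w)\le\xi$, and so
\begin{equation}\label{eq:off}
I_{\rm OFF}\le q\Gamma_*(1-e^{-\beta qV})\,e^{\xi-\beta mW}.
\end{equation}

In the ON state we compare with a bridge held empty, $p_0=0$. The probability that $X=0$ is then at least $(1+\lambda)^{-m}\ge e^{-m\lambda}$, and $m\lambda\le\xi$ for $H_1\le-u$. Every value of $X$ contributes positively to Eq.~(\ref{eq:I}), so $I_{\rm ON}\ge e^{-\xi}I_0$. Combining this with Eq.~(\ref{eq:off}) and $\tanh(x/2)\ge(1-e^{-x})/2$ proves Eq.~(\ref{eq:onoff}).

For $V<0$ the ON bound holds unchanged for $|I|$. For the OFF bound we compare with the equilibrium in which the bridge level is lowered by $q|V|$. This multiplies Eq.~(\ref{eq:off}), written for $|V|$, by $e^{\beta q|V|}$.

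We turn to the question of hysteresis. Run two coupled copies under the same applied voltages, which may vary in time, from arbitrary initial states. Let $D_i$ be the probability that they differ at molecule $i$. Changing one neighbor changes $p_i$ by at most $\max_x[f(x)-f(x+W)]=\theta$, whatever the bias. Therefore
\begin{equation}\label{eq:D}
\dot D_i\le\gamma_i\Bigl(-D_i+\theta\sum_{j\sim i}D_j\Bigr).
\end{equation}
This is Dobrushin's comparison in its spectral form~\cite{hayes}. The adjacency matrix of the tree has a positive eigenvector, equal to $\phi_i=m^{-k/2}\sin[(k+1)\pi/(d+2)]$ on shell $k$, with eigenvalue $2\sqrt m\cos[\pi/(d+2)]$. Put
\begin{equation}\label{eq:tau1}
\rho=2\theta\sqrt m\cos\frac{\pi}{d+2},\qquad\tau_1=\frac1{\gamma(1-\rho)}.
\end{equation}
If $\rho<1$, then $(\phi_i/\phi_{\min})e^{-t/\tau_1}$ is a supersolution of Eq.~(\ref{eq:D}), and so bounds $D_i$. For $m\ge4$ we have $\phi_i/\phi_{\min}\le m^{d/2}\le\sqrt N$. The copies thus differ with probability at most $N^{3/2}e^{-t/\tau_1}$. It follows that $\tau\le\tau_1$, and that any history of gate and drain voltages is forgotten in a time of order $\tau_1\ln N$.

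Table~\ref{tab} lists four devices covered by this bound. Eleven molecules already give more than four decades at an average slope below 42~mV/decade. Three shells give four decades in 27~mV. In every row $(m+1)W<0.5$~eV, so the value $U\approx1$~eV considered in Ref.~\cite{zhou} is enough to justify two charge states.

The rest of the window (\ref{eq:window}) needs a finer argument. At $V=0$ we follow the method of Martinelli, Sinclair and Weitz~\cite{msw}, and give it in full because our fields are not uniform. The dynamics is then reversible, and $\tau$ is the smallest constant for which
\begin{equation}\label{eq:poinc}
{\rm Var}\,F\le\tau\,{\cal E}(F),\qquad{\cal E}(F)=\sum_i\gamma_i\langle{\rm Var}_iF\rangle,
\end{equation}
for all functions $F$ of the charges. Here ${\rm Var}_i$ is the variance over $n_i$ with the other charges fixed.

Let $M_i$ denote the thermal average over the branch formed by $i$ and its descendants, with all other charges fixed. Let $z_i$ be $n_i$ centered and normalized to unit variance under $M_i$, and define $A_i^2=\langle(M_i[z_iF])^2\rangle$. Let $F_i^\ell$ be the average of $F$ over the descendants more than $\ell$ steps from $i$. Then
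\begin{equation}\label{eq:decomp}
\langle(F_i^\ell-M_iF)^2\rangle\le{\sum_j}'A_j^2 ,
\end{equation}
where the primed sum runs over $i$ and its descendants within $\ell$ steps. To see this, reveal the branch one generation at a time. The successive increments of the conditional mean of $F$ are orthogonal. The charges in one generation are independent given the earlier ones, so the variance they add is at most the sum of their single--charge variances. By Jensen's inequality, the term belonging to $j$ averages to at most $A_j^2$. For the whole tree this gives ${\rm Var}\,F\le\sum_jA_j^2$.

Now let the block $\Lambda_i$ consist of $i$ and its descendants fewer than $\ell$ steps away. A hat will denote the average over $\Lambda_i$ with all other charges fixed. Within the branch, $\hat n_i$ depends only on generation $\ell$. Since $M_i[\hat n_iz_i]=M_i[\hat n_i\hat z_i]$,
\begin{equation}\label{eq:z}
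M_i[\hat z_i^2]=M_i[\hat n_i|n_i=1]-M_i[\hat n_i|n_i=0]\le(m\theta)^\ell\,\theta^\ell .
\end{equation}
The inequality holds because, for arbitrary fields, each bond passes on a disagreement with probability at most $\theta$. The two conditioned branches can therefore be coupled to differ on at most $(m\theta)^\ell$ molecules of generation $\ell$ on average. Each such difference changes $\hat n_i$ by at most $\theta^\ell$.

Next write
$$M_i[z_iF]=M_i[(z_i-\hat z_i)(F-\hat F)]+M_i[\hat z_i(F_i^\ell-M_iF)].$$
With $B_i^2=\langle(F-\hat F)^2\rangle$, the Schwarz inequality and Eqs.~(\ref{eq:decomp}) and (\ref{eq:z}) give
$$A_i\le B_i+(m\theta^2)^{\ell/2}\Bigl({\sum_j}'A_j^2\Bigr)^{1/2}.$$
Each $j$ occurs in at most $\ell+1$ of the primed sums. Since $m\theta^2<1$, we can fix $\ell$ so that $(\ell+1)(m\theta^2)^\ell\le1/4$. The triangle inequality then yields $\sum A_i^2\le4\sum B_i^2$.

The conditional distribution on $\Lambda_i$ is a product distribution multiplied by a weight that varies by at most a factor $e^{\beta Wm^\ell}$. A variance is a minimal mean square deviation, so comparison with the product distribution~\cite{holley} gives $B_i^2\le e^{\beta Wm^\ell}\sum_{j\in\Lambda_i}\langle{\rm Var}_jF\rangle$. Each molecule lies in at most $\ell$ blocks. Therefore
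\begin{equation}\label{eq:tau0}
\tau\le\tau_0=4\ell\,e^{\beta Wm^\ell}/\gamma .
\end{equation}
The constant is crude, but it depends neither on $N$ nor on $V_G$.

A bias changes only the bridge rates, by a relative amount of at most $\epsilon=e^{\beta q|V|}-1$. Write the difference of two solutions of the master equation as $g$ times the equilibrium distribution, so that $\langle g\rangle=0$ in equilibrium. Applying the Schwarz inequality to the changed rates, and then Eq.~(\ref{eq:poinc}), we find
\begin{equation}
\tfrac12\frac{d}{dt}\langle g^2\rangle\le-{\cal E}(g)+\epsilon\sqrt{2\Gamma\langle g^2\rangle{\cal E}(g)}
\le-\bigl(1-\epsilon\sqrt{2\Gamma\tau_0}\bigr){\cal E}(g).
\end{equation}
Thus $\tau\le2\tau_0$ whenever $\epsilon\sqrt{2\Gamma\tau_0}\le1/2$. For large $N$ this range includes all biases of order $\Delta V$. The proof of the main result is complete.

One may ask whether a different design could do better. Consider any system of $N$ two--state molecules, with interactions of any sign, range and form. Let the gate couple to $Q=\sum\alpha_in_i$, with $|\alpha_i|\le1$. Let the molecules with $\alpha_i\ne0$ be refreshed at rates at most $\gamma$, and allow any further transitions that conserve $Q$ and obey detailed balance. Suppose the relaxation time at zero bias is at most $\tau$ for all gate voltages.

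We assume that the linear conductance is a thermal average, $G=\langle G_n\rangle$, over charge configurations $n$. We require $0\le G_n\le G_{\max}$, and that each $G_n$ change by at most a factor $e^{|v|}$ when $\beta qV_G$ changes by $v$. This says that any steepness beyond the thermal limit comes from the rearrangement of charge. By Eq.~(\ref{eq:I}) the class includes a single bridge in any Coulomb environment, and hence our device. It also includes channels whose carriers are fast compared with the charges that control them and obey the thermal limit when those charges are frozen.

Let $G_{\rm ON}=\eta G_{\max}=RG_{\rm OFF}$, and put $\delta=\beta q\Delta V$. {\it Every such switch with $\delta\le\ln R$ obeys}
\begin{equation}\label{eq:bound}
\delta\sqrt{N\gamma\tau/8}\ \ge\ \sqrt{\ln(R/\eta)-\delta}-\sqrt{\ln(1/\eta)} .
\end{equation}
To prove this, note that ${\cal E}(Q)\le N\gamma/4$, so that ${\rm Var}\,Q\le\sigma^2\equiv N\gamma\tau/4$ by Eq.~(\ref{eq:poinc}). The second derivative of $\ln Z$ with respect to $\beta qV_G$ is ${\rm Var}\,Q$, where $Z$ is the partition function. Let $L$ be the ratio of the ON and OFF probabilities of a configuration. Integrating the variance bound twice gives, for $r>1$,
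$$\ln\langle L^r\rangle_{\rm OFF}\le r(r-1)\kappa^2,\qquad\kappa^2=\sigma^2\delta^2/2 .$$
Let $Y=G_n/G_{\max}$, evaluated at the ON voltage, and define $x\ge0$ by $\langle Y\rangle_{\rm OFF}=e^{-x^2}$. Our assumption on $G_n$ gives $x^2\ge\ln(R/\eta)-\delta$. Since $0\le Y\le1$, H\"older's inequality gives
$$\ln\eta=\ln\langle YL\rangle_{\rm OFF}\le-(1-1/r)x^2+(r-1)\kappa^2 .$$
If $x>\kappa$, the choice $r=x/\kappa$ yields $\ln(1/\eta)\ge(x-\kappa)^2$. In either case $x\le\kappa+\sqrt{\ln(1/\eta)}$, which proves Eq.~(\ref{eq:bound}).

At fixed $R$, $\eta$ and $\gamma\tau$, the switching voltage therefore cannot fall faster than $N^{-1/2}$. The exponent approached in Eq.~(\ref{eq:main}) is optimal. A transition in which all $N$ charges move together can reach $\Delta V\propto1/N$, but only with a relaxation time that grows at least as fast as $N$. Related compromises between sensitivity, size and speed are known in biological sensing~\cite{sensing}.

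Logic requires a complementary device. It is obtained by replacing every $n_i$ with $1-n_i$ and reversing all voltages, which leaves the interaction repulsive. Join the two as an inverter with supply $V_{DD}>\Delta V$, with both thresholds at the input voltage $V_{DD}/2$. An input within $(V_{DD}-\Delta V)/2$ of either rail turns one transistor ON and the other OFF. Let $V_{\rm err}$ be the distance of the output from the opposite rail. Equating the two mean currents, and using the bounds valid for either sign of bias, we obtain
\begin{equation}
\tanh(\beta qV_{\rm err}/2)\le\frac{e^{\beta qV_{DD}}-1}{2R}.
\end{equation}
For the last row of Table~\ref{tab} and $V_{DD}=32$~mV, an input error of 2.5~mV is reduced to less than 7~$\mu$V. By Eq.~(\ref{eq:main}), level restoration persists at arbitrarily small $V_{DD}$ for large enough $N$.

Sequential tunneling requires $\hbar\Gamma\ll k_BT$, so the bridge has an ON conductance well below $q^2/h$. A lower impedance is obtained by replacing it with a ballistic wire whose subband edge lies at $WX$. If the molecules are slow compared with the electrons in the wire, and tunneling below the edge is negligible, the linear conductance is $(2q^2/h)\langle f(WX)\rangle$. The wire acts on the molecules through its grand potential, which increases with $X$ from some value $-\Omega$ to at most zero. The weights of the empty--bridge ensemble are thus multiplied by a factor between 1 and $e^{\beta\Omega}$, largest at $X=0$. The estimates used above then give
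\begin{equation}
G_{\rm ON}\ge\frac{q^2}{h}e^{-\xi},\qquad G_{\rm OFF}\le\frac{2q^2}{h}e^{\xi+\beta\Omega-\beta mW},
\end{equation}
with $\Delta V$ unchanged and $\tau\le e^{\beta\Omega}\tau_0$.

These are results about a model, and we have not identified a compound that realizes it. Redox dendrimers have the required connectivity. However, Eq.~(\ref{eq:E}) assumes tuned levels, full gate coupling, and screening of all repulsions except those along the branches. For one shell the last assumption can be relaxed. Suppose disorder and mutual repulsion move each shell level within an interval of width $J$. Comparison with the two extreme shifts, by the coupling used above, shows that Eq.~(\ref{eq:onoff}) survives if $\Delta V$ is increased by $J/q$. The second device in Table~\ref{tab} then stays below 60~mV/decade for $J$ up to 0.19~eV. We have no such tolerance estimate for deeper trees.

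Three further limits should be kept in mind. Cotunneling, which the model omits, puts a floor under the OFF current. A tree with many shells cannot be packed in space with bonds of fixed length, so only a few shells are a realistic target. The gate capacitance grows in proportion to $N$, and with it the time one transistor needs to charge the next. The gain is in supply voltage, and we do not claim a shorter circuit delay.

Finally, the device should be distinguished from tunnel FETs~\cite{tfet} and from interference transistors, for which operation below $k_BT/q$ has also been proposed~\cite{pt}. Those rely on sharp band edges or on phase coherence. The present mechanism uses only Coulomb repulsion and thermal tunneling rates from metal electrodes.

In conclusion, steep switching in a Mott transistor does not require hysteresis. A tree of Coulomb--blocked molecules switches by a fixed large ratio within a voltage that falls as $N^{-\nu}$, for any $\nu<1/2$, while its relaxation time stays bounded. No switch governed by thermal charge statistics has a better exponent at bounded relaxation time. Within the sequential tunneling model, repulsion between electrons removes both the 60~mV/decade limit and the 36~mV limit.

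\begin{table}[htbp]
\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c|c|c|c||}\hline
$m$&$\theta$&$u$&$d$&$N$&$W$ (meV)&$\Delta V$ (mV)&$R$&$S$ (mV/dec)&$\gamma\tau_1$\\ \hline
10&0.30&1.68&1&11&32.0&174&$1.6\times10^4$&42&20\\ \hline
25&0.18&2.00&1&26&18.8&207&$5.3\times10^6$&31&10\\ \hline
25&0.12&1.92&2&651&12.5&79&$1.0\times10^4$&20&6.7\\ \hline
25&0.12&1.92&3&16276&12.5&27&$1.0\times10^4$&6.6&35\\ \hline
\end{tabular}
\end{center}
\caption{Guaranteed performance of the model at 300~K and any drain bias $V>0$, evaluated from Eq.~(\ref{eq:onoff}), the equality in Eq.~(\ref{eq:dV}), and Eq.~(\ref{eq:tau1}). The average slope is $S=\Delta V/\log_{10}R$. In every row $I_{\rm ON}>I_0/2$. The ratio $R$ is rounded down, and $\Delta V$, $S$ and $\gamma\tau_1$ are rounded up.}
\label{tab}
\end{table}

\end{document}
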